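\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\U}{\mathbf U}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
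\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{center}
{\Large\bf On Ragozin's problem for isotropy irreducible spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M=G/K$ be an isotropy irreducible homogeneous space of dimension $N$, with $G$ semisimple. Ragozin proved in 1974 that any convolution of $N$ continuous zonal measures is absolutely continuous. We study the least number $R(M)$ of factors with this property when $M$ is not symmetric. If $m$ is the least positive dimension of a $K$-orbit in $M$, we prove that $N/m\le R(M)\le CN/m$ with an absolute constant $C$, and that $R(M)\sim N/m$ when the ranks of the simple factors of $K$ tend to infinity. It follows that $N$ can be replaced in Ragozin's theorem by $(1+o(1))(N/2)^{3/4}$, and that both the exponent and the constant are optimal. We also give an application to entangling quantum gates.
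\end{abstract}

\section{Introduction}

A homogeneous space $M=G/K$, with $K$ compact and connected, is isotropy irreducible if $K$ acts irreducibly on the tangent space at the base point. We assume throughout that $G$ is connected, semisimple with finite centre, and acts almost effectively. Besides the irreducible symmetric spaces, this class contains ten infinite series and finitely many further quotients of compact simple groups, classified by Manturov and Wolf (\cite{Wolf}, \cite[Chapter 7]{Besse}). A typical one is $\SU(d^2)/(\SU(d)\times\SU(d))$.

A finite measure on $G$ is \emph{zonal} if it is $K$-bi-invariant, and \emph{continuous} if its image on $M$ has no atoms. If $m_K$ is the Haar measure of $K$, the basic examples are the orbital measures
\[
\mu_x=m_K\star\delta_x\star m_K,\qquad x\notin N_G(K).
\]
Ragozin \cite{Ragozin} proved that any convolution of $N=\dim M$ continuous zonal measures has a density. The problem going back to that paper is to find the least number $R(M)$ of factors which guarantees a density.

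Much is known for symmetric spaces. For the noncompact type, Graczyk and Sawyer proved that $R(M)\le\operatorname{rank}M+1$ in \cite{GS1}, and found the optimal power of an orbital measure on the Grassmannians in \cite{GS2}. Sharp results for the classical and exceptional spaces are due to Gupta and Hare \cite{GH2} and to Hare and He \cite{HH}. For the compact type, $R(M)$ is again bounded by a constant times the rank (\cite{GH1}, and \cite{HWY} for group manifolds). These results rest on restricted roots or on characters, which have no counterpart on the non-symmetric spaces. For those, to our knowledge, the bound $R(M)\le N$ has not been improved.

Let $v(x)$ be the dimension of the $K$-orbit of $xK\in M$, and let $m$ be the least positive value of $v$. A count of dimensions gives $R(M)\ge N/m$ (Proposition \ref{necessary}). Our main result, Theorem \ref{main}, says that on the non-symmetric spaces
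\[
R(M)\le C\,\frac Nm\quad\text{always, and}\quad R(M)\sim\frac Nm
\]
when the ranks of all simple factors of $K$ tend to infinity. The values of $N/m$ are listed in Table \ref{series}. When $K$ has a factor of bounded rank, we obtain the order of $R(M)$ but not the constant.

As in \cite{Ragozin} and \cite[Section 4]{GS2}, a density exists when the differential of a product map is surjective at one point. This is a question about sums of subspaces. For sums of generic translates of one subspace of an irreducible module, Blomenhofer and Casarotti \cite{BC} obtained nearly sharp results by using the symmetry between the summands. There is no such symmetry here, since each factor $x_i$ moves all the earlier subspaces by a transformation which does not preserve $K$. We show instead that a relatively short run of arbitrary factors puts the sum obtained so far in good position with respect to the next subspace.

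We end with two applications. Theorem \ref{universal} is the asymptotically optimal form of Ragozin's theorem. Corollary \ref{gates} counts the entangling gates needed to reach an open set of two-qudit unitaries.

\section{Basic properties}

Until Section \ref{appl}, $M$ is not symmetric, so $G$ is compact and simple. Finite coverings play no role. We write $\g=\fk\oplus\p$ for the \emph{complexified} Lie algebra, decomposed orthogonally for the Killing form $\langle\ ,\ \rangle$, and $gQ$ for $\Ad(g)Q$. A subspace is \emph{real} if it is stable under the conjugation defined by $G$. Thus the only real $K$-stable subspaces of $\p$ are $0$ and $\p$. A property of a tuple in $K_\C^k$ is \emph{generic} if it holds on a nonempty Zariski open set. Such a set contains almost every point of $K^k$. The letter $C$ denotes positive absolute constants.

For $x\in G$, let $\fs_x=\fk\cap x\fk$ and let $T_x\simeq x\fk/\fs_x$ be the projection of $x\fk$ on $\p$. It is real, of dimension $v(x)$. For subspaces $Q,T\subset\g$, let $\rk(Q,T)$ be the rank of the Killing form on $Q\times T$, and put
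\[
\gamma(Q,T)=\max_{\kappa\in K_\C}\rk(\kappa Q,T).
\]
A \emph{degeneration} of a subspace is a point in the closure of its $K_\C$-orbit in the Grassmannian. By semicontinuity, $\gamma$ does not increase when either argument is replaced by a degeneration.

Given $x_1,\dots,x_k\in G$ and $\kappa_1,\dots,\kappa_k\in K_\C$, define
\[
Q_0=\p,\qquad Q_i=\p\cap(\kappa_ix_i)^{-1}Q_{i-1}.
\]
Then $\dim Q_{i-1}-\dim Q_i=\rk(\kappa_i^{-1}Q_{i-1},T_{x_i})$. Let $q_i$ be the least value of $\dim Q_i$. It is attained generically, and in particular by real subspaces. Whenever $\dim Q_{i-1}=q_{i-1}$, we have
\begin{equation}\label{gain}
\gamma(Q_{i-1},T_{x_i})\le q_{i-1}-q_i\le v(x_i).
\end{equation}

The following is the criterion of \cite{Ragozin,GS2} in dual form.

\begin{proposition}\label{criterion}
If $q_k=0$, then $\mu_{x_1}\star\dots\star\mu_{x_k}$ is absolutely continuous and its support has nonempty interior. If $q_k>0$, its support is a null set. Moreover, $R(M)$ is the least $k$ such that $q_k=0$ for all $x_1,\dots,x_k\notin N_G(K)$.
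\end{proposition}

\begin{proof}
The convolution is the image of the Haar measure of $K^{k+1}$ under the analytic map
\begin{equation}\label{product}
(\kappa_1,\dots,\kappa_{k+1})\longmapsto\kappa_1x_1\cdots\kappa_kx_k\kappa_{k+1}.
\end{equation}
After left translation to the identity, the image of the differential is
\[
\kappa_{k+1}^{-1}\Big(\fk+\sum_{i=1}^k(\kappa_ix_i\cdots\kappa_kx_k)^{-1}\fk\Big)=\kappa_{k+1}^{-1}Q_k^\perp .
\]
If $q_k=0$, the map is a submersion almost everywhere. Otherwise its image is null by Sard's theorem. Finally, every zonal measure satisfies $\mu=\int\mu_x\,d\mu(x)$. As $N_G(K)/K$ is finite, a continuous one is carried by $G\setminus N_G(K)$.
\end{proof}

{\bf The ten series.} Apart from finitely many spaces, $M$ appears in Table \ref{series} (\cite{Wolf,Besse}). There $V$ is the complex defining module of $G$, and the index $0$ means traceless. We put $D=\dim V$.

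\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
&$G$&$K$&$V$&$N\sim$&$m\sim$&$N/m\sim$\\ \hline
1&$\SU(D)$&$\SU(n)$&$S^2\C^n$&$n^4/4$&$2n$&$n^3/8$\\
2&$\SU(D)$&$\SU(n)$&$\Lambda^2\C^n$&$n^4/4$&$4n$&$n^3/16$\\
3&$\SO(D)$&$\SU(n)$&$\fsl_n$&$n^4/2$&$2n\ [4n]$&$n^3/4\ [n^3/8]$\\
4&$\SO(D)$&$\SO(n)$&$\Lambda^2\C^n$&$n^4/8$&$2n\ [3n]$&$n^3/16\ [n^3/24]$\\
5&$\SO(D)$&$\SO(n)$&$S^2_0\C^n$&$n^4/8$&$n\ [2n]$&$n^3/8\ [n^3/16]$\\
6&$\SO(D)$&$\Sp(n)$&$S^2\C^{2n}$&$2n^4$&$4n$&$n^3/2$\\
7&$\SO(D)$&$\Sp(n)$&$\Lambda^2_0\C^{2n}$&$2n^4$&$4n\ [8n]$&$n^3/2\ [n^3/4]$\\ \hline
8&$\SU(np)$&$\SU(n)\times\SU(p)$&$\C^n\otimes\C^p$&$(p^2-1)n^2$&$2(n+p)$&$\frac{(p^2-1)n^2}{2(n+p)}$\\
9&$\Sp(n)$&$\SO(n)\times\SU(2)$&$\C^n\otimes\C^2$&$3n^2/2$&$n$&$3n/2$\\
10&$\SO(4n)$&$\Sp(n)\times\SU(2)$&$\C^{2n}\otimes\C^2$&$6n^2$&$4n$&$3n/2$\\ \hline
\end{tabular}
\caption{The series, as $n\to\infty$; in series 8, $2\le p\le n$. The values in brackets apply when $n\equiv1\pmod 4$ in series 3--5, and when $n$ is odd in series 7. The last two columns are established in Proposition \ref{necessary}.}\label{series}
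\end{table}

We write $K(n)$ for $\SO(n)$, $\SU(n)$ or $\Sp(n)$, acting on $\F^n$ with $\F=\R$, $\C$ or $\mathbf H$, and we put $e=\dim_\R\F$. The factors of $K$ have sizes $n_1=n$ and, in series 8--10, $n_2=p$ (with $p=2$ in series 9 and 10).

The module $\p$ is irreducible except in series 3. There it is the sum of two conjugate irreducible modules $P$ and $\overline P$, the traceless tensors in $S^2\C^n\otimes\Lambda^2\C^{n*}$ and in $\Lambda^2\C^n\otimes S^2\C^{n*}$. In series 8, 9 and 10 we have $\p=\p_1\otimes\fsl_p$, with $\p_1=\fsl_n$, $S^2_0\C^n$ and $\Lambda^2_0\C^{2n}$ respectively.

The \emph{basic modules} are $\C^n$ for $\SO(n)$, $\C^n$ and $\C^{n*}$ for $\SU(n)$, and $\C^{2n}$ for $\Sp(n)$. Let $E=\bigoplus E^\alpha$ be the sum of the basic modules of all factors of $K$. It carries an invariant nondegenerate bilinear form, and
\[
V,\ V^*\subset E\otimes E,\qquad \g\subset V\otimes V^*\subset E^{\otimes4}.
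\]
For $c=(c_j)$, let $E(c)$ be the part of $E$ corresponding to the first $c_j$ coordinates in each factor.

{\bf Gradings.} Let $1\le f_j\le n_j/2$. Consider the circle in $K$ whose component in $K(n_j)$ is
\[
\begin{pmatrix}\cos t\,I_{f_j}&-\sin t\,I_{f_j}\\ \sin t\,I_{f_j}&\cos t\,I_{f_j}\end{pmatrix}\oplus I_{n_j-2f_j},
\]
and its complexification $\lambda\colon\C^*\to K_\C$. It defines a grading $E=F\oplus E'\oplus\overline F$, with degrees $1,0,-1$. The space $F=\bigoplus F^\alpha$ is isotropic, and the projection $\pr\colon E\to F$ is an isomorphism on $E(f)$. We denote by $V_i$, $V_i^*$ and $\g_i$ the parts of degree $i$ of $V$, $V^*$ and $\g$. As $\fk$ has degrees between $-2$ and $2$, the spaces $\g_{\pm3}$ and $\g_{\pm4}$ lie in $\p$. Note that
\[
\g_4=\g\cap(V_2\otimes V_2^*),\qquad \g_3\subset\g\cap(V_{\ge1}\otimes V^*_{\ge1}).
\]
For any subspace $T$, the limit $\lim_{t\to\infty}\lambda(t)T$ is spanned by the \emph{leading terms} of the elements of $T$, that is, by their nonzero components of highest degree.

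We say that $\lambda$ has \emph{size} $\theta\in(0,1/8)$ if $f_j=\lfloor\theta n_j\rfloor$. We use this only in series 1--8, with all $n_j$ large in terms of $\theta$. In that case some $\sigma\in K$ reverses the grading, and
\begin{equation}\label{sizes}
\dim V_2\ge C^{-1}\theta^2D,\qquad\dim V_{\ge1}\le C\theta D,
\end{equation}
and likewise for $V^*$. Under the centralizer of $\lambda$, each irreducible constituent of $\g_3$ is a product of Schur modules of total degree $3$ in the $F^\alpha$ with one space $E'\cap E^\beta$. Hence
\begin{equation}\label{constituents}
\text{every constituent of $\g_{\pm3}$ has dimension at least $C^{-1}\theta^3N$.}
\end{equation}

{\bf Small orbits.} We will need to describe the elements with a large stabilizer.

\begin{definition}
An element $x\notin N_G(K)$ is \emph{small} if $v(x)\le n^{3/2}$. A factor of $K$ is \emph{large} if $n_j\ge n^{9/10}$.
\end{definition}

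We use the following weak form of the theorem of Hsiang and Hsiang on large subgroups \cite{Hsiang}: \emph{for $l$ large enough, a closed connected subgroup of $K(l)$ of codimension at most $l^{5/3}$ has a normal subgroup conjugate to the standard $K(l-c)$, for some $c<l/2$.}

In series 1--7, let $\widehat G$ be the full unitary or orthogonal group of which $G$ is the special subgroup, and let $\widehat K$ be the normalizer of $K$ in $\widehat G$. Let $K(n-c)$ act on the last $n-c$ coordinates. Then $V=W_0\oplus W_1\oplus W_2$, where $W_0$ is the fixed space, $W_1$ is the off-diagonal block, and $W_2$ is irreducible. We say that $y\in\widehat G$ is \emph{supported on $W_0$} if it is the identity on $W_1\oplus W_2$.

\begin{lemma}\label{structure}
Let $n$ be large enough and let $x$ be small. After multiplying $x$ on the left by an element of $K$, the following hold.

(i) For each large factor, $\fs_x$ has an ideal $\fl_j=\fk(n_j-c_j)$ acting on the last coordinates, where $1\le c_j\le2n^{3/5}$ and $\sum_j e\,c_j(n_j-c_j)\le v(x)$. The space $T_x$ contains a copy of each basic module of $\fl_j$, on which the other ideal $\fl_{j'}$, if there is one, acts trivially.

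(ii) In series 1--7, with $c=c_1$, we have $v(x)\le ecn$, and $x\in y\widehat K$ for some $y\neq1$ supported on $W_0$.
\end{lemma}

\begin{proof}
(i) The group $K(n_j)\cap xKx^{-1}$ has codimension at most $n^{3/2}\le n_j^{5/3}$ in $K(n_j)$, and its Lie algebra is an ideal of the reductive algebra $\fs_x$. The theorem just quoted gives the ideals $\fl_j$. Let $\fm_j\subset\fk(n_j)$ be the off-diagonal block, of dimension $e\,c_j(n_j-c_j)$. Since $\fs_x$ normalizes the $\fl_j$, it meets $\bigoplus\fm_j$ trivially. This gives the inequality and the upper bound on $c_j$.

Any other simple ideal of $\fs_x$ embeds in some $\fk(c_j)$ or in a factor which is not large, so it is smaller than each $\fl_j$. The same analysis applies to $\fs_{x^{-1}}=x^{-1}\fs_x$, giving ideals $\fl_j'$ and blocks $\fm_j'$. Therefore $x$ carries the $\fl_j'$ onto the $\fl_j$, in some order.

If $K$ is simple, then $c_1\ge1$ because $x\notin N_G(K)$. Otherwise, one of these ideals is a whole factor of $\fk$ exactly when it fixes no nonzero vector of $V$. In that case $x$ would carry a factor onto a factor. The remaining factor is its centralizer in $\g$, so $x$ would normalize $\fk$. Hence all the $\fm_j$ and $\fm_j'$ are nonzero, and the images of the $x\fm_j'$ in $T_x$ contain the required modules.

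(ii) We have $v(x)\le\dim K(n)-\dim K(n-c)\le ecn$. After right multiplication by an element of $K$, $x$ normalizes $\fl_1$. The automorphism it induces preserves the isomorphism class of $W_2$. So, up to an inner automorphism, it is trivial, or it is complex conjugation (series 3), or it comes from a reflection of $\R^n$ (series 4 and 5). All of these are induced by $\widehat K$, and we may assume that $x\in\widehat G$ centralizes $\fl_1$.

By Schur's lemma, $x$ is now a scalar on $W_2$, and on $W_1$ it agrees with an element of the unitary group of $\F^c$. Scalars belong to $\widehat K$. So does the unitary group of $\F^c$, which acts trivially on $W_2$. Dividing by suitable elements of these two groups gives $y$.
\end{proof}

\section{Necessity of the dimension condition}

\begin{proposition}\label{necessary}
If $\sum v(x_i)<N$, then $\mu_{x_1}\star\dots\star\mu_{x_k}$ is singular. In particular $R(M)\ge N/m$. The asymptotic values of $m$ are those of Table \ref{series}.
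\end{proposition}

\begin{proof}
The first two statements follow from (\ref{gain}) and Proposition \ref{criterion}.

We next note that if $y\ne1$ and $y-1$ has bounded rank on $V$, then $y$ does not normalize $\fk$ for large $n$. Indeed, $yYy^{-1}-Y$ has bounded rank, whereas the least rank of a nonzero real element of $\fk$ tends to infinity. A normalizing $y$ would thus commute with $\fk$, and so be scalar.

Consider series 1--7. Let $c_0$ be the least $c$ for which some $y\in G\widehat K$, $y\ne1$, is supported on $W_0$. Such a $y$ gives an $x\in G\cap y\widehat K$ with $0<v(x)\le ec_0n$. By Lemma \ref{structure}, $m\sim ec_0n$. The dimension of $W_0$ in the seven series is
\[
\tfrac{c(c+1)}2,\quad\tfrac{c(c-1)}2,\quad c^2,\quad\tfrac{c(c-1)}2,\quad\tfrac{c(c+1)}2,\quad c(2c+1),\quad c(2c-1).
\]
If $G\widehat K=\widehat G$, the condition on $c$ is $\dim W_0\ge1$. Otherwise $G$ is orthogonal, $\widehat K\subset G$, and the condition is $\dim W_0\ge2$.

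In the orthogonal cases, $\widehat K$ is generated by $K$, by $-1$, and by the conjugation or reflection met above. Their determinants on $V$ are $(-1)^D$ for $-1$, $(-1)^{(n-1)(n+2)/2}$ for the conjugation, and $(-1)^{n-1}$ for the reflection. So $\widehat K\subset G$ exactly when $n\equiv1\pmod4$ in series 3--5, and when $n$ is odd in series 7. In series 6, $c_0=1$ in either case.

In series 8--10 the lower bound on $m$ is Lemma \ref{structure}(i). For the upper bound in series 8, take a scalar multiple of the reflection in a product vector; then $v(x)\le2(n+p-2)$. In series 9 and 10, let a noncentral element of $\SU(2)$ act over the first coordinate only; then $v(x)\le en+3$.
\end{proof}

\section{Sufficiency of the dimension condition}

We prove three lower bounds for the decrease $q_{i-1}-q_i$, which are used as follows:
\begin{enumerate}
\item an averaging bound (Lemma \ref{average}) disposes of the factors which are not small;
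\item a square root bound (Proposition \ref{root}) gives the order of $R(M)$ and handles the range $q_i\le\eps N$;
\item a nearly optimal bound (Proposition \ref{growth}) applies to most factors in the range $q_i\ge\eps N$.
\end{enumerate}
For an irreducible module, part (i) of the next lemma is in \cite[Section 2]{JS}, with the same proof.

\begin{lemma}\label{average}
(i) Let $S$ be a unitary module of a compact group $H$, all of whose nonzero submodules have dimension at least $d$. For any subspaces $U,Z\subset S$ there is $h\in H$ with $\dim(hU\cap Z)\le\dim U\dim Z/d$.

(ii) If $Q,T\subset\p$ and $Q$ is real, then $\gamma(Q,T)\ge\dim Q\dim T/N$.

(iii) If $\sum v(x_i)>N\log N$, then $q_k=0$.
\end{lemma}

\begin{proof}
Let $\Pi$ denote orthogonal projections. The average of $\Pi_{hU}$ over $H$ has trace $\dim U$ and its eigenspaces are submodules, so its norm is at most $\dim U/d$. Since $\dim(hU\cap Z)\le\operatorname{tr}(\Pi_{hU}\Pi_Z)$, (i) follows.

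For (ii), take $U=\p\cap Q^\perp$ and $Z=T$. The eigenspaces are now real, so the argument works with $d=N$. By (ii) and (\ref{gain}), $q_k\le N\prod(1-v(x_i)/N)$, which gives (iii).
\end{proof}

For $\tau=(\tau_1,\dots,\tau_4)$ with $\tau_s\in F^{\otimes3}$, and $a\in F$, let $a\cdot\tau\in F^{\otimes4}$ be the sum over $s$ of the tensors obtained by inserting $a$ into $\tau_s$ at position $s$.

\begin{lemma}\label{leading}
Let $x$ be small.

(i) Let $n$ be large enough, $f_1=\lfloor n/2\rfloor$, and $f_2=1$ if there is a second factor. There is a splitting $F=F_0\oplus F_1$, compatible with the $F^\alpha$, with the following property. For each basic module $E^\alpha$ of the first factor, $\dim F_1^\alpha\ge n/3$, and a degeneration of $T_x$ contains a subspace $F_1^\alpha\cdot\tau\subset\g_4$, where $\tau\ne0$ and $\tau_s\in F_0^{\otimes3}$.

(ii) If $\lambda$ has size $\theta$, a degeneration of $T_x$ meets $\g_3$ in dimension at least $(1-3\theta)m$.
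\end{lemma}

\begin{proof}
We normalize $x$ as in Lemma \ref{structure} and compute leading terms. Let $A\subset E$ be the part given by the coordinates $c_1+1,\dots,f_1$ of the first factor in case (i), and let $A=E'$ in case (ii). In case (i), put $F_1=\pr A$, and let $F_0$ be the image under $\pr$ of the other coordinates of $E(f)$.

Suppose first that $K$ is simple, so that $T_x=T_y$. The block $\fm_1$ is spanned by the operators
\[
Y_{b,a}\colon u\longmapsto\langle b,u\rangle a\pm\langle a,u\rangle b,\qquad b\in E(c),\quad a\perp E(c),
\]
where $a$ and $b$ lie in mutually dual basic modules. Let $\fm_A$ be the span of those with $a\in A$. Each $Y\in\fm_A$ maps $W_0$ into $W_A=W_1\cap(A\otimes E(c)+E(c)\otimes A)$, and the same holds in $V^*$. Since $y^{\pm1}-1\in W_0\otimes W_0^*$,
\[
w(Y):=yYy^{-1}-Y=Y(y^{-1}-1)+(y-1)Y\ \in\ (W_A\otimes W_0^*)\oplus(W_0\otimes W_A^*).
\]
The map $w$ is injective, because $\fm_1\cap\fs_x=0$.

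An element of $W_0$ is a tensor in $E(c)\otimes E(c)$ plus, in the traceless cases, a multiple of the invariant tensor. The latter has degree $0$ and does not lie in $V$. As $\pr$ is injective on $E(c)$, the projection $W_0\to V_2$ is injective. Similarly, every nonzero element of $W_A$ has a leading term of degree $2$ in case (i), and of degree $1$ in case (ii). The same is true in $V^*$. Hence, for $Y\ne0$, the leading term of $w(Y)$ has degree $4$ in case (i) and degree $3$ in case (ii). It is unchanged by the projection on $\p$, which sends $w(Y)$ into $T_x$.

In case (i), for fixed $b\ne0$, the leading term of $w(Y_{b,a})$ has the form $\pr(a)\cdot\tau$, as required. In case (ii),
\[
\dim\fm_A=ec(n-2f)\ge(1-2\theta)v(x)\ge(1-2\theta)m.
\]

Now let $\p=\p_1\otimes\fsl_p$. The basic modules of $\fl_1$ occur in $\p_1$ only in the off-diagonal block. So the copies given by Lemma \ref{structure}(i) consist of the tensors $a\otimes t$, symmetrized or antisymmetrized in series 9 and 10, for some nonzero $t\in E(c_1)\otimes\fsl_p$. After acting by a generic element of the second factor, each such $t$ has a nonzero component of degree $3$. This proves (i). If only the first factor is large, it also proves (ii), since we obtain dimension $2(n-2f_1)$ while $m\le2n+2n^{9/10}$.

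If both factors are large in (ii), we do not move $t$. It is fixed by $\fl_2$ and $f_2\ge c_2$, so its component of degree $3$ is nonzero by the argument given for $W_0$. The same holds with the factors exchanged. We obtain dimension $\sum_j2(n_j-2f_j)\ge(1-2\theta)m$.
\end{proof}

The next proof uses degeneration to a Borel-fixed subspace, as in the theory of generic initial ideals.

\begin{proposition}\label{root}
Let $n$ be large enough, let $x$ be small and let $Q\subset\p$ be real. Then
\[
\gamma(Q,T_x)\ge C^{-1}\,n\,\sqrt{\dim Q/N}.
\]
\end{proposition}

\begin{proof}
Put $\delta=\gamma(Q,T_x)$. We may assume that $Q\neq0$, so that $\delta\ge1$, and that $\delta<n/3$. Use Lemma \ref{leading}(i), and let $H=\prod_\beta\GL(F^\beta)$. Up to scalars, the action of $H$ on $\g_4$ comes from $K_\C$. Fix a basic module $E^\alpha$ of the first factor.

\medskip\noindent{\bf Step 1.} {\it Reduction to a highest weight vector.}
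For all $\kappa\in K_\C$ and $h\in H$ we have $\rk(\kappa Q,h(F_1^\alpha\cdot\tau))\le\delta$. The elements of $H$ which fix $F_0$ pointwise fix $\tau$, and they move $F_1^\alpha$ over a dense subset of its Grassmannian. Since $\dim F_1^\alpha>\delta$, it follows that
\begin{equation}\label{lines}
\rk(\kappa Q,\ F^\alpha\cdot h\tau)\le\delta\qquad(\kappa\in K_\C,\ h\in H).
\end{equation}
This is a closed condition on the line $\C\tau$. We may therefore assume that $\tau$ is a highest weight vector. It generates an irreducible $H$-module $T$.

Let $S\subset\g_4$ be the span of $F^\alpha\cdot T$. It is nonzero, and we claim that it is irreducible. Outside series 3, $\g_4$ itself is irreducible. In series 3, writing $F=F^+\oplus F^-$, we have $\g_4=(S^2F^+\otimes\Lambda^2F^-)\oplus(\Lambda^2F^+\otimes S^2F^-)$, and the symmetry type of $T$ selects one summand.

By Lemma \ref{average}(ii), some $\kappa Q$ has an image $\widetilde Q\subset S^*\subset(F^\alpha)^*\otimes T^*$ with
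\begin{equation}\label{density}
\dim\widetilde Q\ge\dim Q\,\dim S/N .
\end{equation}
By (\ref{lines}), for each $h$ the forms $\psi(\,\cdot\,,h\tau)$, $\psi\in\widetilde Q$, span a space of dimension at most $\delta$. This condition on $\widetilde Q$ is closed and $H$-invariant, so we may assume that $\widetilde Q$ is stable under a Borel subgroup $B$ of $H$.

\medskip\noindent{\bf Step 2.} {\it We have $\widetilde Q\subset\Phi\otimes T^*$ for a subspace $\Phi\subset(F^\alpha)^*$ of dimension $\delta+3$.}
Choose a basis $(u_i)$ of $F^\alpha$ such that $B$ preserves the spaces $\Phi_i=\operatorname{span}(u_1^*,\dots,u_i^*)$. Take $\tau$ to be highest for the opposite Borel subgroup. Then $B\tau$ spans $T$, and $\tau$ involves no $u_i$ with $i>3$. The space $\{\psi(\,\cdot\,,\tau):\psi\in\widetilde Q\}$ is stable under the diagonal torus and under the part of $B$ acting on $u_4,u_5,\dots$. Its dimension is at most $\delta$, so it lies in $\Phi=\Phi_{\delta+3}$. Applying $B$ proves the claim.

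\medskip\noindent{\bf Step 3.} {\it We have $\dim\widetilde Q\le C(\delta+3)^2n^{-2}\dim S$.}
In series 8, $S=\g_4$ is $F^+\otimes F^-$ tensored with a line, where $F^\pm$ belong to the first factor. Step 2 applies to both spaces, and $\dim\widetilde Q\le(\delta+3)^2$.

In the other series, $\g_4$ has degree $d=2$ or $4$ in $F^\alpha$. Embed $T^*$ in $(F^{\alpha*})^{\otimes(d-1)}\otimes T_1$, where $T_1$ is an irreducible module for the other factors of $H$. The elements of $S^*$ become $d$-linear maps from $F^\alpha$ to $T_1$. By Schur--Weyl duality, the sum of all transpositions of $\{1,\dots,d\}$ acts on $S^*$ by a scalar, since $S$ is irreducible. So does the sum of all transpositions of $\{2,\dots,d\}$, since $T$ is irreducible. Thus
\[
\sum_{s=2}^d(1\,s)\,\psi=\zeta\,\psi\qquad(\psi\in S^*)
\]
for some scalar $\zeta$.

Let $\psi\in\widetilde Q$. It vanishes when its first argument is in $\Phi^\perp$. Evaluate the identity at $(a_1,b,a_3,\dots,a_d)$, with $a_i\in\Phi^\perp$ and $b$ arbitrary. Only the term $s=2$ remains, and so $\psi(b,a_1,a_3,\dots,a_d)=0$. Hence $\psi$ vanishes whenever $d-1$ of its arguments are in $\Phi^\perp$. This gives $\dim\widetilde Q\le C(\delta+3)^2n^{d-2}\dim T_1$, whereas $\dim S\ge C^{-1}n^d\dim T_1$.

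\medskip
The proposition follows from Step 3, (\ref{density}) and $\delta+3\le4\delta$.
\end{proof}

The next two lemmas rely on the principle behind Terracini's lemma: where a family of linear maps has maximal rank, vectors of the kernel extend to local sections, which can be differentiated.

\begin{lemma}\label{top}
Let $\lambda$ have size $\theta$, and let $Q\subset\p$ be real with $\dim Q\ge10\,\theta N$. Then some degeneration of $Q$ contains $\g_4$.
\end{lemma}

\begin{proof}
Put $Z(\kappa)=\g_4\cap(\kappa^{-1}Q)^\perp$. If $Z(\kappa)=0$ for some $\kappa$, then $\sigma\kappa^{-1}Q$ projects onto $\g_4$, and its limit under $\lambda$ contains $\g_4$. Suppose then that $Z(\kappa)\ne0$ for all $\kappa$.

In series 3, for generic $\kappa$, the space $Z(\kappa)$ lies neither in $P$ nor in $\overline P$. Indeed, each inclusion is a closed condition on the set where $\dim Z(\kappa)$ is minimal. Since $\overline{Z(\kappa)}=\sigma Z(\kappa\sigma)$ for $\kappa\in K$, if one inclusion held generically then both would.

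Replacing $Q$ by a translate, we may assume that $\kappa=1$ is generic. Let $K'=\prod K(n_j-2f_j)$ and $V'=V\cap(E'\otimes E')$. They define a smaller space of the same series. Its Lie algebra is $\g'=\g\cap(V'\otimes V'^*)$, which has degree $0$. Let $\p'\subset\g'$ be its isotropy module. By Table \ref{series}, $\dim\g-\dim\p'\le9\theta N$. So there is a nonzero $\varphi\in Q\cap\p'$.

Let $w\in Z(1)$. It extends to a holomorphic section $w(X)\in Z(\exp X)$, for $X\in\fk_{-1}$ near $0$. Comparing degrees,
\[
0=\langle\varphi,e^{\ad X}w(X)\rangle=\tfrac1{24}\langle\varphi,(\ad X)^4w(X)\rangle .
\]
Replace $X$ by $tX$, divide by $t^4$ and let $t\to0$. We get $\langle\varphi,(\ad X)^4w\rangle=0$ for all $X\in\fk_{-1}$.

Restriction to $F$ identifies $\fk_{-1}$ with $\bigoplus\operatorname{Hom}(F^\alpha,E'\cap E^\alpha)$. Let $X$ agree on $F$ with the element of $K$ which exchanges the first $2f_j$ coordinates with the next $2f_j$. Then $XF$ is isotropic, so $X^2F=0$ and $(\ad X)^4w=24\,X^{\otimes4}w$. This tensor lies in $\g'$ and has degree $4$ for a grading of the smaller space. Hence it lies in $\p'$.

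As $w$ runs over $Z(1)$ and $X$ over its $K'$-orbit, these tensors span a nonzero submodule of $\p'$. It is all of $\p'$. This is clear when $\p'$ is irreducible, and in series 3 it follows from the second paragraph, since $X^{\otimes4}$ is injective on $\g_4$ and respects symmetry types. Thus $\varphi\in\p'\cap\p'^\perp=0$, a contradiction.
\end{proof}

\begin{lemma}\label{transversal}
In series 1--8, let $r=2D$ and $x_1,\dots,x_r\notin N_G(K)$. Let $X$ and $Y$ be subspaces of $V$ with $\dim X+\dim Y>D$. Then $hX+Y=V$ for generic
\[
h=(\kappa_1x_1\cdots\kappa_rx_r\kappa_{r+1})^{-1}.
\]
The same holds in $V^*$.
\end{lemma}

\begin{proof}
For $a\in V$ and $\beta\in V^*$, the linear form $\xi\mapsto\beta(\xi a)$ defines an element of $\g$. Let $\Sigma$ be the closure of the set of these elements. It is a $G_\C$-stable cone of dimension less than $2D$.

We claim that $\Sigma\cap Q_r=\{0\}$ generically. The condition is open because the projectivization of $\Sigma$ is complete, so one example suffices. If $\Sigma\cap Q_{i-1}\ne\{0\}$, pick a nonzero point on each of its irreducible components. The translates of $T_{x_i}$ span $\p$, so for generic $\kappa_i$ none of these points is orthogonal to $\kappa_iT_{x_i}$. Then $\dim(\Sigma\cap Q_i)<\dim(\Sigma\cap Q_{i-1})$, and the claim follows.

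Take parameters for which $\Sigma\cap Q_r=\{0\}$ and $h\colon X\to V/Y$ has maximal rank. The derivatives of this map send its kernel into its image. By the proof of Proposition \ref{criterion}, this means that
\[
\xi\,(hX\cap Y)\subset hX+Y\qquad\text{for all }\xi\in\kappa_{r+1}^{-1}Q_r^\perp .
\]
Suppose that some $\beta\ne0$ vanishes on $hX+Y$. Then $\dim(hX\cap Y)\ge2$. For $a\in hX\cap Y$, the element of $\Sigma$ defined by $a$ and $\beta$ lies in $\kappa_{r+1}^{-1}Q_r$, so it is zero. But $\g$ is special linear or orthogonal, and so the vectors $a$ with $\beta(\g a)=0$ form a space of dimension at most $1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{growth}
For each $\eps\in(0,1)$ there is $\eta>0$ such that the following holds when all the $n_j$ are large enough. Let $x_1,\dots,x_i\notin N_G(K)$, with $i>r=2D$ and $x_i$ small. If
\[
q_{i-1}\ge\eps N\qquad\text{and}\qquad q_{i-r-1}-q_{i-1}\le\eta N,
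\]
then $q_{i-1}-q_i\ge(1-\eps)m$.
\end{proposition}

\begin{proof}
Let $\lambda$ have size $\theta=\eps/10$. By (\ref{sizes}), we can choose $\theta'\le\eps/6$, depending only on $\eps$, such that a grading $\lambda'$ of size $\theta'$ satisfies $\dim V_2(\lambda)>\dim V_{\ge1}(\lambda')$, and likewise in $V^*$. Put $\eta=\eps\theta'^3/(2C)$, with $C$ as in (\ref{constituents}).

Fix $\kappa_1,\dots,\kappa_{i-r-1}\in K$ which extend to a tuple with $\dim Q_j=q_j$ for all $j$. Put $Q=Q_{i-r-1}$, which is real, and $z=q_{i-r-1}-q_{i-1}$. Call a subspace $S\subset\g$ of the same dimension as $Q$ \emph{good} if
\[
\gamma(S',T_{x_i})\ge(1-\eps)m\quad\text{for every $S'\subset S$ of codimension $z$.}
\]
The subspaces which are not good form the projection of a closed subset of a flag variety. They therefore form a closed $K_\C$-stable set.

\medskip\noindent{\bf Step 1.} {\it If $S\supset\g_3(\lambda')$, then $S$ is good.}
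We use the grading $\lambda'$. By Lemma \ref{leading}(ii) and conjugation by $\sigma$, a degeneration of $T_{x_i}$ contains a subspace $U\subset\g_{-3}$ with $\dim U\ge(1-\eps/2)m$. The annihilator $Z$ of $S'\cap\g_3$ in $\g_{-3}$ has dimension at most $z\le\eta N$. Apply Lemma \ref{average}(i) to the centralizer of $\lambda'$ in $K$. By (\ref{constituents}), there is $h$ with $\dim(hU\cap Z)\le\frac\eps2\dim U$. Hence $\rk(S',hU)\ge(1-\eps)m$.

\medskip\noindent{\bf Step 2.} {\it The space $hQ$ is good for some $h=(\kappa_{i-r}x_{i-r}\cdots\kappa_{i-1}x_{i-1}\kappa)^{-1}$ with parameters in $K_\C$.}
Suppose not. By Lemma \ref{top}, $Q$ has a degeneration $S_0\supset\g_4(\lambda)$. Since $\kappa_{i-r}$ is arbitrary, no $hS_0$ is good.

By Lemma \ref{transversal}, we can choose $h$ such that $X=hV_2(\lambda)$ and $X'=hV_2^*(\lambda)$ satisfy
\[
X+V_{\le0}(\lambda')=V,\qquad X'+V^*_{\le0}(\lambda')=V^*.
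\]
The limits of $X$ and $X'$ under $\lambda'$ then contain $V_{\ge1}(\lambda')$ and $V^*_{\ge1}(\lambda')$. Now $hS_0$ contains $X\otimes X'$ if $G$ is unitary, and $\Lambda^2X$ if $G$ is orthogonal. So the limit of $hS_0$ under $\lambda'$ contains $\g_3(\lambda')$. It is good by Step 1, a contradiction.

\medskip\noindent{\bf Conclusion.} Goodness is an open $K_\C$-invariant condition. Hence the space
\[
S=(\kappa_{i-r}x_{i-r}\cdots\kappa_{i-1}x_{i-1})^{-1}Q
\]
is good for generic parameters. It then contains $Q_{i-1}$ with codimension $z$, and (\ref{gain}) finishes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every non-symmetric isotropy irreducible space satisfies
\[
\frac Nm\le R(M)\le C\,\frac Nm .
\]
Moreover, $R(M)\sim N/m$ when the ranks of all simple factors of $K$ tend to infinity, that is, as $n\to\infty$ in series 1--7 and as $p\to\infty$ in series 8.
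\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{necessary}. Finitely many spaces only affect $C$, so we may assume that $M$ is in Table \ref{series} with $n$ large. Then $m\le Cn$ and $\log N\le C\log n$. Let $x_1,\dots,x_k\notin N_G(K)$ satisfy $q_k>0$. By Proposition \ref{criterion}, we have to bound $k$.

By Lemma \ref{average}(iii), at most $n^{-3/2}N\log N=o(N/m)$ of the $x_i$ are not small. If $x_i$ is small, then (\ref{gain}) and Proposition \ref{root} give
\[
\sqrt{q_{i-1}}-\sqrt{q_i}\ge\frac{q_{i-1}-q_i}{2\sqrt{q_{i-1}}}\ge\frac{m}{C\sqrt N}.
\]
So, for any $\eps\in(0,1]$, there are at most $C\sqrt\eps\,N/m$ indices with $x_i$ small and $q_{i-1}\le\eps N$. Taking $\eps=1$ proves the first statement.

Now fix $\eps<1$, take $\eta$ from Proposition \ref{growth}, and let all the $n_j$ tend to infinity. Then $r=2D=o(N/m)$. Since
\[
\sum_{i>r}(q_{i-r-1}-q_{i-1})\le rN,
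\]
at most $r/\eta$ indices have $q_{i-r-1}-q_{i-1}>\eta N$. For every other $i>r$ with $x_i$ small and $q_{i-1}\ge\eps N$, the decrease is at least $(1-\eps)m$. Altogether,
\[
k\le\Big(\frac1{1-\eps}+C\sqrt\eps+o(1)\Big)\frac Nm .
\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

The following example turns out to be the extremal one.

\begin{example}
In series 5, $K=\SO(n)$ acts on the real traceless symmetric matrices. For a unit vector $b\in\R^n$, let $y_b$ be the reflection in $bb^T-I/n$. Here $c=1$, $W_0$ is a line, and the orbit has dimension $n-1$. If $n\not\equiv1\pmod4$, then $y_b\in G\widehat K$. Theorem \ref{main} says that the products $y_{b_1}\cdots y_{b_k}\kappa$, $\kappa\in K$, fill an open subset of the orthogonal group for some $k=(1+o(1))n^3/8$. Ragozin's bound requires about $n^4/8$ reflections.
\end{example}

\section{Applications}\label{appl}

We first return to all isotropy irreducible spaces of semisimple groups, symmetric or not.

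\begin{theorem}\label{universal}
Let $\eps>0$. If $N=\dim M$ is large enough, then every convolution of at least
\[
(1+\eps)\,(N/2)^{3/4}
\]
continuous zonal measures is absolutely continuous. The statement is false with $1-\eps$ in place of $1+\eps$.
\end{theorem}

\begin{proof}
An irreducible symmetric space has rank at most $\sqrt{2N}$, so $R(M)=O(\sqrt N)$ by \cite{GS1,GH1,HWY}. In series 8--10 with $p$ bounded, Theorem \ref{main} also gives $R(M)=O(\sqrt N)$. Passing to subsequences, it remains to consider the case where all the $n_j$ tend to infinity. Then
\[
R(M)/N^{3/4}\sim N^{1/4}/m.
\]
By Table \ref{series}, the upper limit of this ratio is less than $1/2$ outside series 5. In series 5 it is $8^{-1/4}=2^{-3/4}$, and this is the limit along $n\not\equiv1\pmod4$.
\end{proof}

A unitary operator on $\C^d\otimes\C^d$ is \emph{entangling} if it is neither a local unitary $u\otimes u'$ nor such an operator followed by the exchange of the two factors. Equivalently, it does not normalize the group of local unitaries. Any entangling gate is universal together with the local unitaries \cite{BB}, and explicit circuits are known for particular gates (see \cite{JW}). For an arbitrary gate, the number of uses needed to reach \emph{every} unitary cannot be bounded in terms of $d$, since the gate may be close to the identity. For an open set of unitaries there is a sharp uniform bound.

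\begin{cor}\label{gates}
Let $\eps>0$ and let $d$ be large enough. If $x_1,\dots,x_k$ are entangling and $k\ge(1+\eps)d^3/4$, then the circuits (\ref{product}), with local unitaries $\kappa_i$, fill a set with nonempty interior in $\U(d^2)$. The constant $1/4$ is optimal.
\end{cor}

\begin{proof}
Scalars are local unitaries, so this is series 8 with $p=n=d$, where $N/m\sim d^3/4$. For the reflection in a product vector we have $v\le4(d-1)$. With this gate, the circuits form a null set as long as $4(d-1)k<(d^2-1)^2$.
\end{proof}

\section{Conclusion}

Together with the known results for symmetric spaces, Theorem \ref{main} gives the best asymptotic bound in terms of $\dim M$ in Ragozin's theorem for semisimple groups. It also shows a difference between the two classes of spaces. On $\mathbf{SL}(n,\R)/\SO(n)$ one needs $n$ factors \cite{GS1}, about twice the number suggested by dimensions. On the non-symmetric spaces whose isotropy factors all have large rank, dimension is asymptotically the only obstruction.

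We have not determined the constant in series 9 and 10, nor in series 8 with $p$ bounded. There the $2D$ factors used in Lemma \ref{transversal} are no longer negligible compared with $N/m$. The exact value of $R(M)$ also remains open in all ten series.

\end{document}
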